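# An optimal bound on scalar perturbations in multiple-field inflation with a convex potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the adiabatic, isocurvature and mixed correlators produced by inflation with any number of scalar fields on a curved manifold. The main assumption is that $V^{1/p}$ is convex along the trajectory, in a sense that includes the field curvature. The potential need not be separable. For the super-horizon growing modes we derive an exact identity, which shows that the transfer of isocurvature to adiabatic power is at most linear in the number of e-folds $N$. A monotonic quadratic form extends the bound to the full quantum perturbations, with explicit constants and without a slow-roll approximation after horizon exit. Fields may become arbitrarily heavy if their mass matrix does not fall faster than $a^{-3}$. Up to corrections that we bound, the tensor-to-scalar ratio obeys $r\geq 4p/N$, and the constant is optimal. Under the stated conditions, additional fields cannot reconcile a convex potential with $r<0.036$ unless a substantial part of the perturbations is generated at or after the end of inflation.

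PACS number: 98.80.Cq

## 1. Introduction

When several scalar fields are active during inflation, the curvature perturbation keeps evolving outside the horizon. The $\delta N$ formalism [1, 2] expresses this through the gradient of the number of e-folds. Groot Nibbelink and van Tent [3] computed the adiabatic, isocurvature and mixed correlators to first order in slow roll, for an arbitrary number of fields on a curved manifold. At leading order their adiabatic correlator is the single-field one multiplied by $1+U_P^TU_P$. The vector $U_P$ is an integral over the remaining 60 e-folds. They evaluated it for a quadratic potential, where it can be of order one. For a general potential its size was left open.

Later work improved the treatment of horizon crossing, to second order [4] and for general slow roll [5]. The super-horizon evolution still has to be solved model by model. It is known for separable potentials in slow roll [6]. It was recently found exactly for two fields with a constant turn rate, in de Sitter space [7] and in power-law inflation [8]. These solutions show that the enhancement can be exponentially large. The familiar model-independent inequality $r\leq16\epsilon$ [2, 9] limits the enhancement only from below.

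The opposite direction matters for observations, because the limit $r<0.036$ [10] can be met by enhancing the scalar spectrum. The closest earlier results concern sums of monomials. For $V=\sum_i\lambda_i|\phi_i|^p$ one has $r=4p/N$, whatever the couplings and initial conditions [11–13]. For unequal powers, $r$ lies between the values of the individual monomials [14, 15]. These statements use separability, canonical kinetic terms and leading-order slow roll, and they neglect the dependence on the final surface.

We show that the property responsible is convexity, and we remove those four restrictions. The result is an optimal matrix inequality for all three correlators of [3]. To our knowledge, no such bound was known for non-separable potentials even at leading order in slow roll.

The argument has three ingredients. First, the Hubble function inherits the convexity of the potential exactly. Here we use the Hamilton–Jacobi description [16] and the picture of a bundle of trajectories [17]. Second, we propagate the observable backwards in time, as in [18], and construct a quadratic form that is monotonic along this propagation. Its light-field part adapts a norm used for damped motion in convex potentials in the theory of sampling [19]. Its heavy-field part adapts the Sonin–Pólya argument [20]. Third, the only dangerous gravitational term is controlled by the symplectic product with the adiabatic mode. This turns a possible exponential growth into a linear one.

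Section 2 describes the background and the convexity condition. Section 3 contains the results and their derivations, and section 3.6 collects the consequences for the correlators. Section 4 shows by examples that the bound is optimal and that a condition on heavy fields is necessary. We conclude in section 5.

## 2. Background in multiple-field inflation

### 2.1. Equations of motion for the background

We consider minimally coupled fields $\phi$ with an arbitrary Riemannian field metric and a smooth potential $V>0$, in a flat Robertson–Walker universe. We set $8\pi G=1$. The time variable is $N=\ln a$, and a prime denotes the covariant derivative with respect to $N$.

Components refer to an orthonormal frame that is parallel along the trajectory, so a prime acts as an ordinary derivative. For symmetric matrices, $X\geq0$ means positive semi-definite. A scalar added to a matrix is a multiple of the identity.

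Define

$$v=\phi',\qquad \epsilon=\tfrac12|v|^2,\qquad \gamma=3-\epsilon,\qquad g=\nabla\ln V,\qquad u=v+g .$$

The exact background equations are

$$V=\gamma H^2,\qquad (a^3H)'=\gamma\,a^3H,\qquad v'=-\gamma u. \tag{1}$$

We assume $0<\epsilon\leq1$ throughout, so $2\leq\gamma<3$. The vector $u$ measures the failure of the slow-roll equation $v=-g$. In the notation of [3], $u=-\sqrt{2\epsilon}\,(\tilde{\boldsymbol\eta}+\epsilon\,e_1)/\gamma$, so $|u|^2$ is of third order in slow roll.

The field curvature enters through the symmetric matrix $C$ defined by

$$Q\cdot CQ=\sec(v,Q)\,\big(|v|^2|Q|^2-(v\cdot Q)^2\big),$$

where $\sec$ is the sectional curvature. Note that $Cv=0$.

### 2.2. Convexity and slow roll

For $\chi\geq0$ we define

$$K=\gamma\big(\nabla\nabla\ln V+\chi\,gg^T\big)+C. \tag{2}$$

Our convexity condition is $K\geq0$ along the trajectory. For $\chi=1/p$ we have

$$K=p\gamma\,V^{-1/p}\,\nabla\nabla V^{1/p}+C .$$

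The condition therefore holds if $V^{1/p}$ is geodesically convex and the manifold is flat or non-negatively curved. Negative curvature is allowed if the Hessian compensates for it.

This is a large class. For $p\geq1$ it is closed under addition of potentials, by Minkowski's inequality. On a flat manifold it contains every positive convex potential that is homogeneous of degree at least $p$, and every positive sum of exponentials. The case $p=1$ contains all convex potentials.

The mechanism is easiest to see at leading order in slow roll on a flat manifold. This paragraph is motivation only. Field variations obey $Q'=-(\nabla\nabla\ln V)Q$. Write the final curvature perturbation as $\ell\cdot Q$ at each earlier time. Then $\ell'=(\nabla\nabla\ln V)\ell$ and $\ell\cdot v=1$. Since $v=-g$,

$$(|\ell|^2)'=\frac2\gamma\,\ell\cdot K\ell-\frac2p\;\geq\;-\frac2p. \tag{3}$$

The same derivative appears in the tilt formula of [2]. Integrating (3) over $\Delta N$ e-folds up to a final time $N_e$ gives

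$$\frac8r=|\ell|^2\leq\frac1{2\epsilon_e}+\frac{2\Delta N}{p}.$$

The rest of the paper establishes versions of this inequality for the exact equations.

## 3. Perturbations in multiple-field inflation

### 3.1. Equations of motion and quantization

Let $Q$ be a Fourier mode of the field perturbation in the flat gauge, so that $aQ$ is the variable $\mathbf q$ of [3]. With $x=k/(aH)$, the exact linear equation is [2, 3]

$$Q''+\gamma Q'+(x^2+M)Q=0,\qquad M=\frac{\nabla\nabla V}{H^2}+C-\frac{(a^3H\,vv^T)'}{a^3H}. \tag{4}$$

Using (1) and $g=u-v$, this mass matrix becomes

$$M=\gamma\big(\nabla\nabla\ln V+uu^T\big)+C=K+\gamma\,uu^T-\chi\gamma\,gg^T. \tag{5}$$

If $K\geq0$, only the last term is negative, and it has rank one. Differentiating $v'=-\gamma u$, with $\gamma'=\gamma\,v\cdot u$, gives

$$v''+\gamma v'+Mv=0. \tag{6}$$

Thus $Q=v$ solves (4) at $k=0$. This is the adiabatic mode.

Let $h$ be the Bunch–Davies mode function of a canonically normalized massless field on the same background:

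$$h''+\gamma h'+x^2h=0,\qquad hh'^*-h^*h'=\frac{i}{a^3H}.$$

We write $\hat Q=\mathbf Q\hat a+\mathbf Q^*\hat a^\dagger$. The matrix $\mathbf Q$ solves (4) and approaches $h$ times the identity at early times. Correlators are symmetrized, and the momentum delta function is omitted.

The curvature perturbation and the tensor-to-scalar ratio at a time $N_e$ are

$$\mathcal R=\frac{v\cdot Q}{|v|^2},\qquad r=\frac{8|h_e|^2}{\langle\mathcal R^2\rangle_e}. \tag{7}$$

A subscript $1$ or $e$ denotes evaluation at $N_1$ or $N_e$, and $\Delta N=N_e-N_1$.

### 3.2. The super-horizon growing modes

We first set $k=0$. The solutions of $Q'=-SQ$, with $S$ symmetric, solve (4) if

$$S'=S^2-\gamma S+M. \tag{8}$$

They include the adiabatic mode if $Sv=-v'$. It is enough to impose this at one time, because $d=v'+Sv$ obeys $d'=(S-\gamma)d$.

For a Hamilton–Jacobi family of backgrounds, $S=2\nabla\nabla\ln H$ (see the appendix). The slow-roll solutions of [3] correspond to $S\simeq M/3$. Let $T(N)$ be the propagator of $Q'=-SQ$ from $N$ to $N_e$, and define

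$$B=S+\chi\,vv^T .$$

For a Hamilton–Jacobi family, $B=pH^{-2/p}\nabla\nabla H^{2/p}$.

**Result 1.** *Let $\chi=1/p$ with $p\geq1$, and let $K\geq0$ on $[N_1,N_e]$. Let $S$ solve (8) on this interval, with $Sv=-v'$ and $B_1\geq0$. Then $B\geq0$ on the whole interval, and*

$$T_1T_1^T=1+\frac{2\Delta N}{p}\,v_ev_e^T-2\int_{N_1}^{N_e}TBT^T\,dN\;\leq\;1+\frac{2\Delta N}{p}\,v_ev_e^T. \tag{9}$$

To derive this, note that (1) gives

$$\gamma vv^T+(vv^T)'=\gamma\,(gg^T-uu^T).$$

Together with (5) and (8), this yields the exact relation

$$B'+\gamma B=S^2+K+(1-\chi)\gamma\,uu^T. \tag{10}$$

The right-hand side is non-negative. Hence $a^3HB$ is non-decreasing and $B\geq0$.

Next, $T'=TS$ and $Tv=v_e$. Therefore

$$(TT^T)'=2TST^T=2TBT^T-2\chi\,v_ev_e^T .$$

Integrating from $N_1$ to $N_e$, where $T=1$, gives (9).

Equation (10) says that convexity of $V^{1/p}$ is passed on to $H^{2/p}$, with no slow-roll approximation. The initial condition $B_1\geq0$ is automatic for an attractor. Indeed, if $S$ is bounded and $K\geq0$ in the whole past, then $a^3HB\to0$ as $N\to-\infty$.

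Result 1 requires $S$ to remain finite, which means that the bundle has no caustic. A sufficient condition is

$$M\leq\frac{\gamma^2}4+\frac{\gamma'}2,\qquad S_1\leq\frac{\gamma_1}2 .$$

To see this, put $X=\gamma/2-S$, so that $X'+X^2=\gamma^2/4+\gamma'/2-M\geq0$. If $\Psi'=X\Psi/2$ with $\Psi_1=1$, then $\Psi^TX\Psi$ is non-decreasing. Hence $-\chi vv^T\leq S\leq\gamma/2$, and $S$ cannot diverge.

This covers masses up to about $3H/2$. Heavier fields and non-zero $k$ need a different argument.

### 3.3. A bound for the full perturbations: setup

Choose $N_1$ shortly after horizon exit, for example at $x_1=1/2$. Define $\rho$ and $b$ by

$$\rho'=\gamma\rho-1,\qquad \rho_e=1/\gamma_e,\qquad b=\gamma\rho=1+\rho'. \tag{11}$$

Integrating backwards shows that $\rho$ is a weighted average of $1/\gamma$ over later times. Therefore

$$\tfrac13\leq\rho\leq\tfrac12,\qquad \tfrac23\leq b\leq\tfrac32. \tag{12}$$

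In slow roll $\rho\simeq1/3$ and $b\simeq1$.

Every real linear observable of the mode has the form $O=P\cdot Q+Y\cdot Q'$. We associate with it

$$D=P-Y/\rho,\qquad c=P\cdot v+Y\cdot v' .$$

The number $c$ is the value of the observable on the adiabatic mode.

The evolution before $N_1$ is summarized by the smallest number $F$ such that, for all $P$ and $Y$,

$$\big\langle(P\cdot Q+Y\cdot Q')^2\big\rangle_{N_1}\leq F\,|h_e|^2\big(|P|^2+|D|^2\big). \tag{13}$$

Section 3.5 shows that $F$ is close to one if the fields are light until $N_1$.

We now allow $\chi(N)\geq0$ to be any continuous function. Fix $0<\theta<1$ and define the background quantities

$$\kappa=\frac{1-\theta}{b\rho|u|^2},\qquad \sigma=\chi\Big[2(b-1)^2+\frac{b^2}{\kappa-3/2}\Big],\qquad \mu(N)=\int_{N_1}^N\frac{2b\chi}{1-\sigma}\,d\tilde N, \tag{14}$$

with $\kappa=\infty$ where $u=0$. We make three assumptions on $[N_1,N_e]$.

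(i) There is a decomposition $K+x^2=J+L$ into symmetric matrices with

$$0\leq J\leq\theta/\rho^2,\qquad L\geq0,\qquad (a^3H^2L)'\geq0 .$$

(ii) $\kappa>3/2$ and $\sigma<1$.

(iii) $\mu x^2\leq\frac15\min(1,\chi)$.

Assumption (i) is convexity together with a condition on the masses. The light part $J$ may vary arbitrarily fast, and it admits masses up to $\sqrt\theta\,H/\rho\simeq3\sqrt\theta\,H$. The heavy part $H^2L$ may be arbitrarily large. In particular, any constant non-negative mass matrix is allowed.

Assumption (ii) limits the acceleration $v'$ to be at most of order one. Assumption (iii) says that the mode has left the horizon at $N_1$ and stays outside. We give simple sufficient conditions in section 3.6.

**Result 2.** *Under (i)–(iii), every observable at $N_e$ satisfies*

$$\langle O^2\rangle\leq F\,|h_e|^2\,\Big[\,|P|^2+|D|^2+2\,Y\cdot LY+\mu\,c^2\Big]_{N_e}. \tag{15}$$

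*In particular,*

$$\langle QQ^T\rangle_e\leq F\,|h_e|^2\big(2+\mu_e\,v_ev_e^T\big),\qquad \frac8r\leq F\Big(\frac1{\epsilon_e}+\mu_e\Big). \tag{16}$$

None of the constants depends on the number of fields. The inequalities (16) follow from (15) by taking $Y_e=0$, and then $P_e=v_e/|v_e|^2$ for the second one.

### 3.4. A bound for the full perturbations: calculation

We continue $P$ and $Y$ to earlier times in such a way that $O$ stays constant. By (4) this requires

$$P'=(M+x^2)Y,\qquad Y'=\gamma Y-P. \tag{17}$$

With (11) it follows that

$$D'=P'+D/\rho,\qquad Y'=-D+(\gamma-1/\rho)Y .$$

Let

$$E=|P|^2+|D|^2+2\,Y\cdot LY,\qquad W=E+\mu c^2 .$$

We show that $W'\geq0$. The derivative of $E$ is

$$E'=2(P+D)\cdot(M+x^2)Y+\frac2\rho|D|^2+2\,Y\cdot L'Y-4D\cdot LY+4\Big(\gamma-\frac1\rho\Big)Y\cdot LY. \tag{18}$$

We insert $M+x^2=L+J+\gamma uu^T-\chi\gamma gg^T$ and $P+D=Y/\rho+2D$, and treat the contributions in turn.

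*The heavy part.* The terms containing $L$ add up to

$$2\,Y\cdot\big[L'+(2\gamma-1/\rho)L\big]Y .$$

By (12), $2\gamma-1/\rho\geq3-2\epsilon$. Moreover $L'+(3-2\epsilon)L=(a^3H^2L)'/(a^3H^2)$. These terms are therefore non-negative by (i).

*The light part.* We combine the terms containing $J$ with a fraction $\theta$ of the term $2|D|^2/\rho$:

$$\frac2\rho\,Y\cdot JY+4D\cdot JY+\frac{2\theta}\rho|D|^2=\frac{2\theta}{\rho}\Big|D+\frac\rho\theta JY\Big|^2+\frac2\rho\,Y\cdot\Big(J-\frac{\rho^2}\theta J^2\Big)Y .$$

This is also non-negative by (i).

*The rank-one terms.* Put $\alpha=u\cdot P$ and $\beta=u\cdot D$. Since $\gamma Y=b(P-D)$, these terms equal

$$2b(\alpha^2-\beta^2)-2b\chi\big[(g\cdot P)^2-(g\cdot D)^2\big].$$

The negative term $(g\cdot P)^2$ is fixed by the adiabatic mode. From $v'=-\gamma u$ we have $c=P\cdot v-b(\alpha-\beta)$. With $g=u-v$ this gives

$$-g\cdot P=c+(b-1)\alpha-b\beta. \tag{19}$$

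The unused part of the $|D|^2$ term satisfies $2(1-\theta)|D|^2/\rho\geq2b\kappa\beta^2$. So far we have

$$\frac{E'}{2b}\geq\alpha^2+(\kappa-1)\beta^2+\chi(g\cdot D)^2-\chi\big(c+(b-1)\alpha-b\beta\big)^2. \tag{20}$$

*The variation of $c$.* Equations (6) and (17) give $c'=x^2\,Y\cdot v$. Using $Y=\rho(P-D)$ and $D\cdot v=\beta-g\cdot D$, we find

$$c'=\rho x^2(c+w),\qquad w=g\cdot D+b\alpha-(1+b)\beta .$$

Let $\lambda=\rho\mu x^2$. Since $2c(c+w)\geq-w^2/2$,

$$(\mu c^2)'\geq\mu'c^2-\lambda\big[(g\cdot D)^2+2b^2\alpha^2+2(1+b)^2\beta^2\big]. \tag{21}$$

By (iii) and (12), $\lambda\leq\min(1,\chi)/10$ and $(1+b)^2/b\leq25/6$. Hence

$$\frac{\lambda}{2b}\leq\chi,\qquad \lambda b\leq\frac12,\qquad \lambda\frac{(1+b)^2}{b}\leq\frac12 .$$

*The sum.* Adding (20) and (21), and using (14) for $\mu'$, we obtain

$$\frac{W'}{2b}\geq\frac{\chi c^2}{1-\sigma}+\frac{\alpha^2}2+\Big(\kappa-\frac32\Big)\beta^2-\chi\big(c+(b-1)\alpha-b\beta\big)^2. \tag{22}$$

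Where $\chi=0$, the right-hand side is plainly non-negative. Elsewhere the Cauchy–Schwarz inequality gives

$$\big(c+(b-1)\alpha-b\beta\big)^2\leq\Big[\frac{1-\sigma}\chi+2(b-1)^2+\frac{b^2}{\kappa-3/2}\Big]\Big[\frac{\chi c^2}{1-\sigma}+\frac{\alpha^2}2+\Big(\kappa-\frac32\Big)\beta^2\Big].$$

The first bracket equals $1/\chi$ by the definition of $\sigma$. Where $u=0$, both $\alpha$ and $\beta$ vanish and the corresponding terms are omitted. Thus $W'\geq0$.

Finally, $\mu_1=0$ and $L\geq0$, so

$$\big(|P|^2+|D|^2\big)_{N_1}\leq W_1\leq W_e .$$

Because $O$ is constant, we may evaluate its variance at $N_1$. Equation (13) then gives (15), which completes the derivation.

### 3.5. The sub-horizon and transition regions

It remains to bound $F$. Write

$$h=|h|e^{-i\vartheta},\qquad s=\vartheta'=\frac1{2a^3H|h|^2},\qquad \omega=-\frac{|h|'}{|h|},$$

and define, with $\|\cdot\|$ the operator norm,

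$$I_1=\int_{-\infty}^{N_1}\min(1,\vartheta_1-\vartheta)\,\frac{\|M\|}{s}\,dN,\qquad I_2=s_1\int_{-\infty}^{N_1}\frac{\|M\|}s\,dN .$$

We assume that these integrals are finite. If the vacuum is imposed at a finite time, that time replaces the lower limits.

The matrix $y=\mathbf Q/|h|$ obeys $d^2y/d\vartheta^2+y=-My/s^2$. Therefore

$$z\equiv y-e^{-i\vartheta}=-\int_{-\infty}^N\sin(\vartheta-\tilde\vartheta)\,\frac{My}{s}\,d\tilde N .$$

For $N\leq N_1$ the sine is bounded in modulus by $\min(1,\vartheta_1-\tilde\vartheta)$. Gronwall's inequality then gives $\|y\|\leq e^{I_1}$, and at $N_1$

$$\|z\|\leq e^{I_1}-1,\qquad \|z'\|\leq I_2\,e^{I_1}.$$

Now $O=P\cdot(Q+\rho Q')-D\cdot\rho Q'$, so that

$$F|h_e|^2\leq\|\mathbf Q+\rho\mathbf Q'\|^2+\|\rho\mathbf Q'\|^2 .$$

We insert $\mathbf Q=h+|h|z$ and $\mathbf Q'=h'+|h|(z'-\omega z)$ and use the triangle inequality. The result, with the right-hand side evaluated at $N_1$, is

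$$\sqrt F\,|h_e|\leq\sqrt{|h+\rho h'|^2+\rho^2|h'|^2}+|h|\Big[\sqrt{(1-\rho\omega)^2+\rho^2\omega^2}\,\big(e^{I_1}-1\big)+\sqrt2\,\rho I_2e^{I_1}\Big]. \tag{23}$$

This bound involves no approximation.

To put in numbers, suppose that $\|M\|\leq\delta$ before $N_1$, and that slow roll holds until a few e-folds after horizon exit. Up to relative corrections of order $\epsilon$ around horizon exit [21], we may then use $\rho=1/3$ and $h\propto(1-ix)e^{ix}$. This gives

$$s=\frac{x^3}{1+x^2},\qquad \omega=\frac{x^2}{1+x^2},\qquad \vartheta=\arctan x-x .$$

The first square root in (23) is $|h_e|(1+x_1^2/3+2x_1^4/9)^{1/2}$. After an integration by parts in $I_1$,

$$I_1\leq\frac\delta3\ln\frac{x_2(1+x_2^2)}{x_1(1+x_1^2)},\qquad I_2\leq\frac{\delta}{3}\,\frac{1+3x_1^2}{1+x_1^2},$$

where $x_2$ is defined by $\vartheta(x_1)-\vartheta(x_2)=1$.

For $x_1=1/2$ one has $x_2<2.18$, so $I_1\leq\delta$ and $I_2\leq7\delta/15$. Then $\sqrt F\leq1.048\,e^\delta+0.25\,\delta e^\delta$, and hence

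$$F\leq1.1\,e^{2.5\delta}\,\big(1+O(\epsilon)\big). \tag{24}$$

For $\delta=0.1$ the factor in front is $1.41$. Choosing $x_1^2=\delta$ instead gives $F\leq1+O(\epsilon)+O(\delta\ln\delta^{-1})$ as $\delta\to0$.

### 3.6. Adiabatic and isocurvature correlators

We first express Result 1 in the variables of [3], taking for $N_1$ the time of horizon crossing, denoted by $\mathcal H$. Let $e_1$ point along $v$, and $e_2$ along the part of $v'$ perpendicular to $v$. On the growing modes $v\cdot Q'=v'\cdot Q$, so $\mathcal R'=2\tilde\eta^\perp e_2\cdot Q/|v|$. The vectors $U_P$ and $V_e$ of [3], computed with these modes, are therefore given by

$$e_{1,\mathcal H}^T+U_P^T=\sqrt{\frac{\epsilon_{\mathcal H}}{\epsilon_e}}\;e_{1,e}^TT_1,\qquad V_e^T=\nu\,e_{2,e}^TT_1,\qquad \nu=\frac{\sqrt{\epsilon_{\mathcal H}\epsilon_e}}2\,\frac{\tilde\eta^\perp_e}{\epsilon_e+\tilde\eta_e^\parallel}.$$

Both $U_P$ and $V_e$ are perpendicular to $e_{1,\mathcal H}$. Equation (9) becomes

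$$\begin{pmatrix}1+U_P^TU_P&U_P^TV_e\\ U_P^TV_e&V_e^TV_e\end{pmatrix}\leq\begin{pmatrix}\dfrac{\epsilon_{\mathcal H}}{\epsilon_e}+\dfrac{4\epsilon_{\mathcal H}\Delta N}p&0\\ 0&\nu^2\end{pmatrix}. \tag{25}$$

The entries on the left are the factors that multiply the leading-order adiabatic, mixed and isocurvature correlators of [3]. They are bounded by quantities at the two endpoints, whatever turns occur in between.

Next we put Result 2 in explicit form. Take $\chi=1/p$ with $p\geq1$, take $\theta=1/2$, and write $\mu=2\mathcal N/p$. Suppose that (i) holds with $J\leq2$, and that

$$|u|\leq\tfrac14,\qquad \mathcal N x^2\leq\tfrac1{10}. \tag{26}$$

Then

$$r\;\geq\;\frac{4p}{F\,\big(\mathcal N_e+p/(2\epsilon_e)\big)},\qquad \mathcal N_e\leq\Delta N+\frac16+\frac{30}p\int_{N_1}^{N_e}|u|^2\,dN. \tag{27}$$

The second condition in (26) is mild. In slow roll with $x_1=1/2$, the maximum of $\mathcal Nx^2$ is approximately $1/(8e)\simeq0.046$.

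To derive (27), note that (12) gives $\theta/\rho^2\geq2$ and $\kappa\geq2/(3|u|^2)$. It follows that

$$\sigma\leq\frac1p\big[2(b-1)^2+4|u|^2\big]\leq\frac34 .$$

Thus (i)–(iii) hold, and (16) gives the first inequality.

For the second, we use $b/(1-\sigma)\leq b+6\sigma$ and $\int b\,dN=\Delta N+\rho_e-\rho_1\leq\Delta N+1/6$. Differentiating (11) gives

$$b(N)-1=\int_N^{N_e}e^{-\int_N^{\tilde N}\gamma}\,\rho\,\epsilon'\,d\tilde N .$$

Here $\gamma\geq2$, $\rho\leq1/2$ and $|\epsilon'|=\gamma|v\cdot u|\leq2\sqrt2\,|u|$. Young's convolution inequality then yields $\int(b-1)^2\leq\frac12\int|u|^2$. Hence $\int\sigma\leq(5/p)\int|u|^2$, which completes the derivation.

As an example, take $\Delta N\leq60$, $\epsilon_e\geq0.1$, $F\leq1.5$ and $\int|u|^2dN\leq0.1$. The last value is generous: a monomial gives $\int|u|^2dN\simeq\epsilon_e^2/(9p)$. Equation (27) gives

$$r>0.039\quad(p=1),\qquad r>0.074\quad(p=2). \tag{28}$$

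Both values exceed the limit of [10], for any number of fields. The first applies, for instance, to a constant non-negative mass matrix of any size supplemented by convex interactions, provided their Hessian obeys the bound on $J$.

The ratio in (28) is the observed one if $\mathcal R$ is conserved after $N_e$. If it is not, the observed curvature perturbation is still a linear observable at $N_e$. It has $c^2=1$, because the adiabatic mode is a shift by one e-fold. Equation (15) then requires

$$E_e\geq\frac8{Fr}-\frac{2\mathcal N_e}p. \tag{29}$$

This is a lower bound on the sensitivity of the later expansion to the fields at $N_e$. It is the amount that a curvaton, modulated reheating or a waterfall transition has to supply.

## 4. Illustration: saturation and limits of the bound

### 4.1. Homogeneous potentials

For one field with $V\propto\phi^p$ we have $K=0$. On the attractor the assumptions hold for sufficiently small $\epsilon_e$. As $\Delta N\to\infty$, one has $r\Delta N\to4p$ and $\mathcal N_e/\Delta N\to1$, while the bound on $F$ tends to one for a suitable choice of $x_1$. Hence the constant $4p$ in (27) cannot be increased.

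At leading order in slow roll the bound is also saturated by models with large multiple-field effects. Let $V$ be any potential on a flat manifold that is homogeneous of degree $p$, not necessarily separable. Then $\phi\cdot g=p$ and $(\nabla\nabla\ln V)\phi=-g$. So $\ell=-\phi/p$ solves the equations of section 2.2, with $K\ell=0$, and (3) is an equality.

If the motion has become radial by $N_e$, this $\ell$ describes $\mathcal R$, and

$$1+U_P^TU_P=\frac{|\phi|^2\,|\nabla V|^2}{(\phi\cdot\nabla V)^2}\bigg|_{\mathcal H}=\frac{\epsilon_{\mathcal H}}{\epsilon_e}+\frac{4\epsilon_{\mathcal H}\Delta N}{p}.$$

For $p=2$ this reproduces the quadratic example of [3]. That example therefore has the largest enhancement possible for a potential with convex $\sqrt V$, at given $\epsilon_{\mathcal H}$, $\epsilon_e$ and $\Delta N$.

### 4.2. Rotating masses and negative curvature

The condition on the masses cannot be dropped. Consider three fields $(\varphi,\psi_1,\psi_2)$ on a flat manifold, with

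$$V=V_0\exp\Big[-q\varphi+\frac{m^2}{2\gamma}\,(n\cdot\psi)^2\Big],\qquad n=\Big(\cos\frac{\Omega\varphi}q,\ \sin\frac{\Omega\varphi}q\Big),$$

where $0<q^2<2$, $\gamma=3-q^2/2$ and $\Omega\neq0$. The trajectory $\psi=0$, $\varphi=qN$ is an exact solution with $u=0$. Along it $K\geq0$ for every $\chi\geq0$.

At $k=0$ the transverse perturbations obey $Q''+\gamma Q'+m^2nn^TQ=0$. In the frame that rotates with $n$, solutions proportional to $e^{\tau N}$ exist when

$$f\,(f+m^2)+\Omega^2(2\tau+\gamma)^2=0,\qquad f=\tau^2+\gamma\tau-\Omega^2 .$$

At $\tau=0$ the left-hand side equals $\Omega^2(\gamma^2+\Omega^2-m^2)$, and it is positive for large $\tau$. So there is a positive root whenever $m^2>\gamma^2+\Omega^2$.

The exponentially decaying term $x^2$ does not change the growth exponents [22]. The vacuum covariance is non-degenerate in phase space, so $\langle QQ^T\rangle$ grows exponentially. No bound linear in $\Delta N$ can then hold.

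On the other hand, for $m<\gamma$ Result 2 applies, with $L=0$, $\chi=0$, $\theta$ close to one and $x_1$ small. Since $\Omega$ can be arbitrarily small, the threshold $\gamma H\simeq3H$ for an arbitrarily varying mass matrix is optimal.

The curvature term in $K$ is equally significant. Consider slow radial motion in a central potential on a hyperbolic plane of curvature radius $R_0$, far from the origin. The angular entry of $H^2K$ is

$$\frac{|\nabla V|}{R_0}-\frac{|\nabla V|^2}{9H^2R_0^2}.$$

It changes sign at $|\nabla V|=9H^2R_0$. This is the known onset of hyperinflation [23], an instance of geometrical destabilization [24].

## 5. Conclusions and discussion

We have bounded the multiple-field contributions to the scalar correlators of [3] for potentials that are convex along the trajectory. For the growing modes, the identity (9) is exact and leads to the matrix inequality (25). For the full quantum perturbations, the bound (15) holds without expanding in slow roll or in the turn rate, and it allows heavy fields after horizon exit. Both results are independent of the number of fields.

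The relation $r=4p/N$, previously known for sums of monomials in slow roll, thus becomes an optimal lower bound for a class of interacting models on curved manifolds. Result 2 also allows $\chi$ to depend on time. It can therefore be applied to potentials that are concave along the gradient but convex across it. For those, $2\Delta N/p$ is replaced by approximately $2\int\chi\,dN$.

These are bounds within linear perturbation theory, and they do not give the spectrum of an individual model. The numerical estimate (24) also assumes light fields and slow roll around horizon exit.

A model that evades (28) must give up one of the stated conditions. It can have a concave direction, sufficiently negative field curvature, or a heavy mass matrix that rotates or falls quickly. It can violate slow roll around horizon exit, or undergo strong acceleration later. Or it can end abruptly at small $\epsilon$, or convert isocurvature perturbations after $N_e$, in which case (29) states how large the later contribution must be.

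## Appendix. The Hessian of the Hubble function

A Hamilton–Jacobi family [16] is given by a function $H(\phi)$ with $v=-2\nabla\ln H$ and $V=\gamma H^2$. Let $S=2\nabla\nabla\ln H$, so that $\nabla v=-S$ and $v'=-Sv$.

From $\gamma=3-|v|^2/2$ we obtain $\nabla\gamma=Sv=\gamma u$. Differentiating again and commuting the covariant derivatives gives

$$\nabla\nabla\gamma=S'-S^2-C .$$

The Hessian of $\ln V=2\ln H+\ln\gamma$ is therefore

$$\nabla\nabla\ln V=S+\frac{S'-S^2-C}{\gamma}-uu^T .$$

By (5), this is equation (8). Finally, $\nabla\nabla H^{2/p}=p^{-1}H^{2/p}\,(S+p^{-1}vv^T)$, which identifies the matrix $B$ of section 3.2.
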